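# A short construction of $p$-adic $L$-functions for unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Eischen, Harris, Li and Skinner that attaches a $p$-adic $L$-function to a Hida family on a unitary group. One Schwartz function determines both the Eisenstein measure and the zeta integral at $p$. The integral is computed from one matrix identity, and the $p$-adic $L$-function is given by a closed formula in a pair of dual bases of the Hecke algebra. No multiplicity one hypothesis is needed.

## 1. Introduction

This paper gives a new proof of [EHLS20, Main Theorem 9.2.2]. Let $\mathbb T$ be a Gorenstein local component of the ordinary Hecke algebra of a unitary group, and let $X_p$ be a ray class group of the CM field. The theorem provides an element of $R[[X_p]]\hat\otimes\mathbb T$ whose value at a critical pair $(\chi,\pi')$ has the form
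$$(\text{period})\cdot I_\infty\, I_S\, L_p(m,\mathrm{ord},\pi',\chi_u)\,L^S(m+\tfrac12,\pi',\chi_u).$$
The precise statement is Main Theorem 6.2.1.

### 1.1. About the proof

We keep the doubling method and replace the four longest steps of [EHLS20].

1. *The local theory of ordinary and anti-ordinary vectors* (§§8.3–8.5 there). We never locate the test vectors in induced representations. We use only that an eigenfunctional of the operators $U_p$ is equivariant for a Borel subgroup (Lemma 3.1.1).
2. *The zeta integral at $p$* (§4.3). Our section is supported on the big cell. Its argument is read off from a block decomposition of $g\in\mathrm{GL}_n$, and both unipotent variables then integrate out (§4.2). The Fourier coefficients of the same section are visibly values of characters, so the Eisenstein measure needs no separate construction.
3. *Holomorphic projection* (§§4.4, 8.1). We compare two eigenfunctionals on a finite-dimensional space (Proposition 3.2.1). No branching law or holomorphic differential operator is used.
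4. *Equivariant measures* (§7.4). The $p$-adic $L$-function is the finite sum (6.2), and checking its values requires only bilinearity.

**1.1.1. Clarifications.** Three points in the statement of [EHLS20] need to be made explicit.

- Classical characters are taken to be critical and on or to the right of the center, as in the restatement of the theorem in [EL24].
- The isomorphism in the Minimality Hypothesis [EHLS20, 7.3.5] is obtained there by specializing the Hida family at a weight, through the control theorem. We state the hypothesis in that form. It is automatic for sufficiently regular weights, which are the ones treated in [EHLS20, §7.4]. See also Remark 6.3.2.
- The Eisenstein measure of [EHLS20, §5.3] is first normalized by a partial abelian $L$-function $d^S$. It is then multiplied by the missing Euler factors $d_v$, $v\in S$, and these are recorded in $I_S$. The $d_v$ are reciprocals of measures and need not be measures. Our integral statement therefore omits them. Multiplying by them gives the printed formula, with those explicit denominators.

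**1.1.2. What is quoted.** We use the following results, on all of which [EHLS20] also rests:

- Hida theory and the geometry of the Igusa tower (§2);
- basic facts on Jacquet modules (§3.1);
- the Godement–Jacquet functional equation (§4.2);
- the unfolding and unramified computation of the doubling integral (§4.3);
- Shimura's Fourier coefficients away from $p$ (§5).

As in [EHLS20], the archimedean integral is left unevaluated. It is computed in [EL24].

### 1.2. History

The case $n=1$ is due to Katz [Kat78]. The Eisenstein measures used in [EHLS20] come from [Eis15, EFMV18], and Wan [Wan15] gave a construction by Fourier–Jacobi coefficients. Marcil [Mar24, Mar26] has extended the method of [EHLS20], including its section at $p$, to $P$-ordinary families.

The work closest to ours is that of Z. Liu on symplectic groups [Liu20], continued in [LR20] and preceded by [BS00]. From it we take the use of big cell sections defined by minors, the passage through the Jacquet module to a Godement–Jacquet integral, and the idea that the section at $p$ can force cuspidality. The holomorphy of ordinary nearly holomorphic forms goes back to Hida; see [Urb14, Liu20]. Lemma 3.1.1(ii) is a form of Casselman's description of the Jacquet module, and the regularity argument in Lemma 3.1.2 is Hida's [Hid98]. Dual bases of a Gorenstein algebra are used as in Tate's appendix to [MR70].

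Our contribution is the choice of data that makes these ideas work in every signature, and the resulting short path to the integral theorem.

### 1.3. Contents

Section 2 recalls $p$-adic modular forms, and Section 3 treats duality for ordinary forms. Section 4 computes the zeta integrals, and Section 5 constructs the Eisenstein measure. Section 6 states and proves the main theorem.

### 1.4. Notation and conventions

**Fields.** Let $\mathcal K/\mathcal K^+$ be a CM extension. The prime $p$ is unramified in $\mathcal K$, and each place of $\mathcal K^+$ above $p$ splits. We identify $\mathbb C$ with $\mathbb C_p$ and put $R=\mathcal O_{\mathbb C_p}$. The set $\Sigma_p$ contains one place $w$ of $\mathcal K$ above each $p$-adic place of $\mathcal K^+$, and $\Sigma$ is the CM type of embeddings $\sigma$ inducing these places.

**Groups.** Let $V$ be hermitian of dimension $n$, with signature $(a_w,b_w)$ at every $\sigma\mid w$. We usually drop the index $w$. Put $W=V\oplus(-V)$ and
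$$G_1=GU(V),\quad G_2=GU(-V),\quad G_4=GU(W),\quad G_3=G_4\cap(G_1\times G_2),$$
all with rational similitude $\nu$. Thus $G_1$ and $G_2$ are one group $G$ with opposite complex structures. Let $U=\ker\nu\subset G$.

By weak approximation, $V$ has an orthogonal basis with $p$-unit norms whose first $a_w$ vectors are positive at every $\sigma\mid w$. It gives
$$G(\mathbb Q_p)=\mathbb Q_p^\times\times\prod_{w\in\Sigma_p}\mathrm{GL}_n(\mathcal K_w)\ \subset\ G(\mathbb C)=\mathbb C^\times\times\prod_{\sigma\in\Sigma}\mathrm{GL}_n(\mathbb C).$$
At $w$ or $\sigma$, let $V^+$ and $V^-$ be spanned by the first $a$ and the last $b$ basis vectors. Let $H\subset G$ be the block diagonal subgroup, and let $\mathfrak p^+,\mathfrak p^-$ be the upper right and lower left blocks of the Lie algebra. In $\prod\mathrm{GL}_n$, let $B=TN$ and $\bar B=T\bar N$ be the upper and lower triangular subgroups.

Let $I_r\subset G(\mathbb Z_p)$ be the product of $\mathbb Z_p^\times$ with the matrices that are upper triangular modulo $p^r$. Define $\bar I_r$ likewise, and let $N(p^r)$ be the kernel of reduction modulo $p^r$ on $N(\mathbb Z_p)$.

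For $G_2$ we exchange $V^+$ with $V^-$, and $B,I_r$ with $\bar B,\bar I_r$. Objects attached to $G_2$ carry the symbol $\flat$. For $G_4$ we define $H_4$ and $\mathfrak p^\pm$ using $W^+=V^+\oplus V^-$ and $W^-=V^-\oplus V^+$.

**Levels and measures.** Fix neat tame levels $K$ and $K^\flat$ for $G_1$ and $G_2$ with $\nu(K)=\nu(K^\flat)$. Let $X_p$ be the ray class group of $\mathcal K$ modulo $N_0p^\infty$. Let $S$ be a finite set of primes different from $p$, such that outside $S\cup\{p\}$ all these data are unramified and $K=K^\flat$. Partial $L$-functions $L^S$ omit $S$, $p$ and $\infty$.

The Tamagawa measure on $U(\mathbb A)$ is factored so that $U(\mathbb Z_v)$ has volume one for $v\notin S$. Giving $\nu(KI_r)$ volume one then fixes a measure on $[G]=\mathbb R_{>0}G(\mathbb Q)\backslash G(\mathbb A)$. We write $\langle F,F'\rangle=\int_{[G]}FF'$.

**Weights.** A weight is an algebraic character $\kappa=(\kappa_{\sigma,i})$ of $T$ that is dominant for $H$. An *arithmetic character* of $T(\mathbb Z_p)$ is a product $x=\kappa\psi$, where $\psi$ has finite order and $\kappa_{\sigma,a}-\kappa_{\sigma,a+1}\ge n$. This is the holomorphic discrete series range.

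Let $\chi$ be an algebraic Hecke character of conductor dividing $N_0p^\infty$. Write
$$\chi_\sigma(z)=z^{k'_\sigma}\bar z^{k''_\sigma},\qquad k=k'_\sigma+k''_\sigma,\qquad \chi=\chi_u\|\cdot\|^{k/2},\qquad m=\frac{k-n}2 .$$
The associated character of $X_p$ is $\tilde\chi(y)=\chi(y)\chi_\infty(y_p)$. The pair $(\chi,x)$ is *critical* if
$$k\ge n,\qquad \kappa_{\sigma,a}\ge k'_\sigma,\qquad \kappa_{\sigma,a+1}\le-k''_\sigma\qquad(\sigma\in\Sigma).$$
Conditions that refer to an empty block are omitted.

## 2. Modular forms and $p$-adic modular forms

### 2.1. Nearly holomorphic forms on the Igusa tower

We consider automorphic forms that generate algebraic representations of $H(\mathbb C)$. Such a form is *holomorphic* if $\mathfrak p^-$ kills it, and *nearly holomorphic of degree $\le d$* if $\mathrm{Sym}^{d+1}\mathfrak p^-$ kills it.

A form on $G_1$ has *weight* $\kappa$ if it is a highest weight vector of weight $\kappa$ for $H(\mathbb C)$. We let the factor $\mathbb C^\times$ act trivially, which is arranged by twisting by a power of $\|\nu\|$. The form has *type* $(x,r)$, for $x=\kappa\psi$, if in addition $KI_r$ acts on it by $\psi$. On $G_2$, type $(x,r)$ means weight $\kappa^{-1}$, with $K^\flat\bar I_r$ acting by $\psi^{-1}$. Forms of given type and bounded degree make up a finite-dimensional space.

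Let $T^+\subset T(\mathbb Q_p)$ consist of the $t$ with $tN(\mathbb Z_p)t^{-1}\subset N(\mathbb Z_p)$. Let $\delta_B$ and $\delta_+$ be the modulus characters of $T(\mathbb Q_p)$ on $N$ and $\mathfrak p^+$. In weight $\kappa$, put
$$U_t=\sum_{n\in N(\mathbb Z_p)/tN(\mathbb Z_p)t^{-1}}nt,\qquad u_t=\kappa(t)\delta_+(t)U_t\qquad(t\in T^+).$$
By *Hecke operators* we mean the $u_t$ and the spherical operators outside $S\cup\{p\}$. They act on $G_2$ through $g\mapsto g^{-1}$. In particular, $u_t$ acts there as $\kappa(t)\delta_+(t)U_{t^{-1}}$, formed with $\bar N$.

A nearly holomorphic form $F$ is a regular function on the bundle of frames of $H_1^{dR}$ that respect the PEL structure and the Hodge filtration. The Igusa tower is the $H(\mathbb Z_p)$-torsor over the ordinary locus that trivializes the multiplicative and étale parts of the $p$-divisible group. Over it, the unit root splitting gives a canonical frame.

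Suppose that $F$ is fixed by the integral points of the upper right unipotent block at $p$. Evaluating $F$ on the canonical frame gives a bounded function $\hat F$ on the tower. Hida's $p$-adic modular forms are the $R$-valued functions fixed by $K\times\mathbb Z_p^\times\times(N\cap H)(\mathbb Z_p)$.

**Fact 2.1.1** ([Kat78, Ch. II], [Kat81], [Hid04, Ch. 8], [Eis12]).

(a) *The map $F\mapsto\hat F$ is multiplicative. It commutes with the prime-to-$p$ adelic action and with restriction from $G_4$ to $G_3$. The action of $h\in H(\mathbb Z_p)$ on $\hat F$ corresponds to its action on $F$ at $p$ and at $\infty$ simultaneously.*

(b) *On holomorphic forms of a fixed weight, the map is injective and preserves cuspidality.*

(c) *In any weight, it carries $u_t$ to Hida's operator, which has norm at most one.*

(d) *There are derivations $\theta_X$, for $X\in\mathfrak p^+$, that span the tangent sheaf and satisfy $\widehat{XF}=\theta_X\hat F$.*

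Parts (a) and (c) are usually stated for holomorphic forms. The proofs apply unchanged here, because the unit root splitting is functorial. For instance, the isogeny attached to a coset $nt$ changes the canonical frame by the $H$-component of $nt$, and in weight $\kappa$ this produces the factor $\kappa(t)$. A general account appears in [GvHH26].

Fix a base point of the Igusa tower of $G_2$, and let $\Omega_\chi$ be the value there of $\widehat{\chi\circ\det}$. It is nonzero by multiplicativity. It is the CM period by which twisting by $\chi$ changes the integral structure.

**Lemma 2.1.2.** *On each of a dense set of connected components of the tower, $\Omega_\chi^{-1}\,\widehat{\chi\circ\det}$ is a constant $\tilde\chi(y)$, with $y\in X_p$ independent of $\chi$.*

*Proof.* Since $\mathfrak p^+$ kills $\chi\circ\det$, part (d) shows that $\widehat{\chi\circ\det}$ is constant on residue discs, hence on connected components. By (a), an element $g\in G(\mathbb A_f^p)\times H(\mathbb Z_p)$ multiplies it by $\tilde\chi(\det g)$. This group permutes the components at each finite level transitively. ∎

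### 2.2. The doubled group

Choose a $p$-integral $\vartheta\in\mathcal K$ with $\vartheta+\bar\vartheta=1$. The maps
$$\Delta z=(z,z),\qquad \Delta'z=(\vartheta z,-\bar\vartheta z)$$
identify $V$ with two dual isotropic subspaces of $W$. We write elements of $G_4$ as block matrices with respect to $(\Delta,\Delta')$. Let $\mathsf P$ be the Siegel parabolic and $\mathsf M$ its diagonal Levi subgroup. We use the notation
$$\mathsf p=\begin{pmatrix}A_{\mathsf p}&*\\0&D_{\mathsf p}\end{pmatrix}\in\mathsf P,\qquad \mathsf n(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad \mathsf w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Here $\xi$ is a skew-hermitian endomorphism of $V$. Fourier coefficients are indexed by skew-hermitian $\beta$, through the characters $\mathbf e(\operatorname{tr}\beta\xi)$, where $\mathbf e$ is the standard character of $\mathbb A_{\mathcal K^+}/\mathcal K^+$. At $w$, both $\xi$ and $\beta$ range over $M_n(\mathcal K_w)$.

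At $w$ or $\sigma$, identify $W^\pm$ with $V$ by
$$i^+z=(z^+,z^-),\qquad i^-z=(z^-,-z^+).$$
Define $\mathbf c\in G_4(\mathbb Z_p)\subset G_4(\mathbb C)$, of similitude one, by $\mathbf c\,i^+=\Delta$ and $\mathbf c\,i^-=\Delta'$. On each coordinate plane both bases have determinant $-1$, so $\det\mathbf c=1$. Conjugation by $\mathbf c$ identifies $\mathfrak p^+$ with the matrices $\xi$. It therefore identifies $\mathrm{Sym}\,\mathfrak p^+$ with the polynomials in $\beta$, by $\xi\mapsto\operatorname{tr}\beta\xi$.

**Fact 2.2.1** ([Hid04, §8.4], [Eis12, §9], [Lan18]). *Up to translation by $H_4(\mathbb Z_p)$, the totally degenerate cusps of the Igusa tower of $G_4$ are labelled by the $g\in G_4(\mathbb A_f)$ with $g_p=\mathbf c$.*

(a) *For holomorphic $F$, the $q$-expansion of $\hat F$ at $g$ is the Fourier expansion of $\xi\mapsto F(\mathsf n(\xi)\mathbf c,g)$ on the tube domain. A polynomial $\mathcal P\in\mathrm{Sym}\,\mathfrak p^+$ multiplies the coefficient of $q^\beta$ by $\mathcal P(\beta)$. Both statements hold up to powers of $2\pi i$ that depend only on the weights.*

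(b) *A function on the tower is integral if, for one $g$, its expansions at the cusps $\mathsf mg$, with $\mathsf m\in\mathsf M(\mathbb A_f^p)$, are integral.*

(c) *If its coefficients with $\det\beta=0$ vanish at every cusp, then it is cuspidal, and so is its restriction to $G_3$.*

A positive rational number that is a unit at every prime equals one. Hence, at the induced level, the Shimura variety of $G_3$ is a union of components of that of $G_1\times G_2$. The same holds for the Igusa towers modulo the factors $\mathbb Z_p^\times$. We extend forms from $G_3$ to $G_1\times G_2$ by zero. By the Künneth formula, the $p$-adic cusp forms on $G_1\times G_2$ are the completed tensor product of those on the factors.

### 2.3. Hida families

Let $\pi$ be an anti-holomorphic cuspidal representation of $G_1$ whose dual is ordinary. Its eigenvalues determine a maximal ideal $\mathfrak m$ of the algebra of Hecke operators. Let $\mathcal V$ and $\mathcal V^\flat$ be the $\mathfrak m$-components of the ordinary $p$-adic cusp forms on $G_1$ and $G_2$.

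Let $\mathbb T$ be the $R[[T(\mathbb Z_p)]]$-algebra generated by the Hecke operators on $\mathcal V\oplus\mathcal V^\flat$. In [EHLS20], $K^\flat$ is the complex conjugate of $K$. Conjugation then identifies $\mathcal V$ with $\mathcal V^\flat$, so $\mathbb T$ is the algebra considered there. Put
$$\mathcal M=\operatorname{Hom}_R(\mathcal V,R),\qquad \mathcal M^\flat=\operatorname{Hom}_R(\mathcal V^\flat,R).$$
Through the projections onto $\mathcal V$ and $\mathcal V^\flat$, their elements are functionals on all $p$-adic cusp forms.

Let $\Lambda$ be the completed group algebra over $R$ of the pro-$p$ part of $T(\mathbb Z_p)$. For an arithmetic character $x$ compatible with $\mathfrak m$, a subscript $x$ on $\mathbb T$, $\mathcal M$ or $\mathcal M^\flat$ means $\otimes_{\Lambda,x}R$. Let $S_x\subset\mathcal V$ and $S_x^\flat\subset\mathcal V^\flat$ be the lattices of holomorphic cusp forms of type $(x,r)$, for $r\gg0$.

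A *classical point* of weight $x$ is a system of eigenvalues $\lambda=\lambda_{\pi'}:\mathbb T\to R$ on $S_x$. Here $\pi'$ is the anti-holomorphic dual of a cuspidal representation with these eigenvalues.

**Hypothesis 2.3.1 (Gorenstein).** *The algebra $\mathbb T$ is finite free over $\Lambda$, and $\operatorname{Hom}_\Lambda(\mathbb T,\Lambda)$ is free over $\mathbb T$ on one generator $\tau$. The modules $\mathcal M$ and $\mathcal M^\flat$ are finite free over $\mathbb T$.*

**Hypothesis 2.3.2 (Minimality at $x$).** *Restriction gives isomorphisms $\mathcal M_x\cong\operatorname{Hom}_R(S_x,R)$ and $\mathcal M_x^\flat\cong\operatorname{Hom}_R(S_x^\flat,R)$.*

Dually, minimality says that $S_x$ and $S_x^\flat$ are the full $x$-eigenspaces of $\mathcal V$ and $\mathcal V^\flat$. Hida's control theorem [Hid02, Theorem 7.1] gives this for sufficiently regular weights, and these are Zariski dense in $\operatorname{Spec}\Lambda$. We assume Hypothesis 2.3.1 from now on.

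## 3. Ordinary forms and duality

### 3.1. Test vectors

Fix $x=\kappa\psi$. Let $\mathcal S$ and $\mathcal S^\flat$ be the spaces of holomorphic cusp forms of all levels, of weight $\kappa$ on $G_1$ and of weight $\kappa^{-1}$ on $G_2$. They are semisimple admissible representations of $G(\mathbb A_f)$, in duality under $\langle\,,\rangle$.

Let $\varphi\in\mathcal M_x$ and let $r$ be large. There is a unique $\varphi_r\in\mathcal S^\flat$ on which $KI_r$ acts by $\psi^{-1}$ and such that
$$\langle F,\varphi_r\rangle=\varphi(\hat F)\qquad\text{for all }F\in\mathcal S\text{ of type }(x,r).\tag{3.1}$$
In the same way, $\varphi^\flat\in\mathcal M_x^\flat$ gives $\varphi_r^\flat\in\mathcal S$. If $\varphi$ lies in the eigenspace $\mathcal M_x[\lambda]$, then by uniqueness $\varphi_r$ is a $\lambda$-eigenvector of the transposed Hecke operators. These are the anti-ordinary vectors of [EHLS20].

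For a classical point $\lambda$ of weight $x$, define a character $\alpha=(\alpha_{w,i})$ of $T(\mathbb Q_p)$ by
$$\alpha(t)=\kappa(t)\,\delta_+(t)\,\delta_B(t)^{-1/2}\,\lambda(u_t)^{-1}\qquad(t\in T^+).\tag{3.2}$$

**Lemma 3.1.1.** *Let $\mathrm{pr}$ be the projector of $\mathcal S^\flat$ onto the subspace where $K^\flat\,\mathbb Z_p^\times\bar B(\mathbb Z_p)$ acts by $\psi^{-1}$. Put $\ell(F)=\varphi^\flat(\widehat{\mathrm{pr}\,F})$.*

(i) *If $F\in\mathcal S^\flat$ is fixed by $N(p^r)$, then $\langle F,\varphi_r^\flat\rangle=\ell(F)$. The number $\langle\varphi_r,\varphi_r^\flat\rangle=\ell(\varphi_r)$ is independent of $r$.*

(ii) *If $\varphi^\flat\in\mathcal M_x^\flat[\lambda]$, then $\ell(\bar ntF)=\delta_B(t)^{-1/2}\alpha(t)\,\ell(F)$ for all $\bar nt\in\bar B(\mathbb Q_p)$.*

*Proof.* (i) We have $\bar I_r=\mathbb Z_p^\times\bar B(\mathbb Z_p)N(p^r)$. So $\mathrm{pr}\,F$ is the projection of $F$ onto the forms of type $(x,r)$, and the first assertion is the definition of $\varphi_r^\flat$. Since $N(\mathbb Z_p)$ fixes $\varphi_r$, we get $\langle\varphi_r,\varphi_{r'}^\flat\rangle=\ell(\varphi_r)$ for every large $r'$. By symmetry, this pairing does not depend on $r$ either.

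(ii) For $t\in T^+$ we have $t^{-1}\bar N(\mathbb Z_p)t\subset\bar N(\mathbb Z_p)$. Therefore
$$\mathrm{pr}(t^{-1}F)=\mathrm{pr}(t^{-1}\mathrm{pr}\,F)=\delta_B(t)\,U_{t^{-1}}\mathrm{pr}\,F .$$
With (3.2), this gives the formula for $t^{-1}$. It then holds on $T(\mathbb Q_p)$, which $T^+$ generates. Finally, $\ell$ is invariant under $\bar N(\mathbb Z_p)$, hence under its conjugates by $T(\mathbb Q_p)$, and these exhaust $\bar N(\mathbb Q_p)$. ∎

The next lemma is needed only for uniqueness in the main theorem.

**Lemma 3.1.2.** *The algebra $\mathbb T$ acts semisimply on $S_x^\flat[1/p]$.*

*Proof.* The $\lambda(u_t)$ are units. By (3.2), the valuation of $\alpha_{w,i}(p)$ is
$$\sum_{\sigma\mid w}\Big(\kappa_{\sigma,i}+\tfrac{n+1}2-i-b\Big)\quad(i\le a),\qquad \sum_{\sigma\mid w}\Big(\kappa_{\sigma,i}+\tfrac{n+1}2-i+a\Big)\quad(i>a).$$
This decreases strictly with $i$, so $\alpha$ is regular. A regular character occurs at most once in the Jacquet module of an irreducible representation. The vectors of type $(x,r)$ on which the $U_{t^{-1}}$ are invertible inject into the $\bar N$-Jacquet module, where $U_{t^{-1}}$ becomes a multiple of $t^{-1}$ [Cas95, §§4.1, 6.3]. So the $u_t$ are semisimple on the ordinary part of each irreducible summand of $\mathcal S^\flat$. The spherical operators act there by scalars. ∎

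### 3.2. Comparison of the $p$-adic and complex pairings

**Proposition 3.2.1.** *Assume minimality at $x$. Let $\lambda$ be a classical point of weight $x$, and let $\varphi\in\mathcal M_x[\lambda]$ and $\varphi^\flat\in\mathcal M_x^\flat[\lambda]$. Let $F$ be nearly holomorphic on $G_1\times G_2$, of type $(x,r)$ in each variable with $r$ large, and suppose that $\hat F$ is cuspidal. Then*
$$(\varphi\otimes\varphi^\flat)(\hat F)=\langle F,\varphi_r\otimes\varphi_r^\flat\rangle .$$

*Proof.* The form $F$ lies in a tensor product of two finite-dimensional Hecke modules. The projector onto the generalized $\lambda$-eigenspace in each variable is a polynomial in the Hecke operators. Both sides are $\lambda$-eigenfunctionals, so we may replace $F$ by its projection. The function $\hat F$ remains cuspidal.

We claim that a nearly holomorphic generalized $\lambda$-eigenvector is holomorphic. Let $t_0=\mathrm{diag}(p1_a,1_b)$ at every $w$. It is central in $H$ and acts on $\mathfrak p^-$ by $p^{-1}$. Suppose the eigenvector has degree exactly $d$. Applying $\mathrm{Sym}^d\mathfrak p^-$ and then the enveloping algebra of $H$, we obtain a nonzero holomorphic form of some weight $\kappa'$ with $\kappa'(t_0)=p^{-d}\kappa(t_0)$.

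These operators commute with $U_{t_0}$. Hence $p^{-d}\lambda(u_{t_0})$ is an eigenvalue of $u_{t_0}$ on holomorphic forms of weight $\kappa'$, and it is integral by Fact 2.1.1(b),(c). Since $\lambda(u_{t_0})$ is a unit, $d=0$. The same argument applies to $G_2$.

Thus $F$ is holomorphic, and $\hat F$ lies in the tensor product of the $x$-eigenspaces of $\mathcal V[1/p]$ and $\mathcal V^\flat[1/p]$. By minimality and Fact 2.1.1(b), $F\in\mathcal S\otimes\mathcal S^\flat$. The identity is now (3.1). ∎

## 4. Eisenstein series and zeta integrals

*Plan of this section.* We fix a critical pair $(\chi,x)$ and choose the local sections. We then compute the integral at $p$ and assemble the global formula.

### 4.1. Choice of local data

Put $\chi_s(\mathsf p)=\chi(\det A_{\mathsf p})\,\delta_{\mathsf P}(\mathsf p)^{(s-m)/n}$. A *section* is a smooth function on $G_4$ with $f(\mathsf pg)=\chi_s(\mathsf p)f(g)$. At $w$, for similitude one,
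$$\chi_s(\mathsf p)=\chi_{u,w}(\det A_{\mathsf p})\,\chi_{u,\bar w}(\det D_{\mathsf p})^{-1}\,\big|\det A_{\mathsf p}/\det D_{\mathsf p}\big|^{s+n/2}.\tag{4.1}$$

Write $\beta=\begin{pmatrix}\beta_1&\beta_{12}\\\beta_{21}&\beta_2\end{pmatrix}$ in blocks of sizes $a$ and $b$. Put
$$\beta^\natural=\begin{pmatrix}\beta_1&0\\0&\beta_2^{-1}\end{pmatrix},\qquad y(\beta)=\Big(\frac{\det\beta}{\det(-\beta_1)},\ \frac{\det\beta}{\det(-\beta_2)}\Big)\in\mathcal K_w^\times\times\mathcal K_{\bar w}^\times .$$
Let $t(\beta)$ be the $T$-component of $\beta^\natural\in\bar NTN$. The same formulas define rational functions at each $\sigma$.

Let $\mathfrak X$ be the compact open set of $\beta\in\prod_w\mathrm{GL}_n(\mathcal O_w)$ with $\beta^\natural\in\bar N(\mathbb Z_p)T(\mathbb Z_p)N(\mathbb Z_p)$. Define
$$\Phi(\beta)=1_{\mathfrak X}(\beta)\,\chi_p(y(\beta))\,\psi(t(\beta)),\qquad \mathcal P(\beta)=\prod_{\sigma\in\Sigma}(\det\beta_\sigma)^{-k}\cdot\chi_\infty(y(\beta))\,\kappa(t(\beta)).\tag{4.2}$$
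The $\sigma$-factor of $\mathcal P$ is $\pm\kappa_\sigma(t(\beta))\det\beta_1^{-k'_\sigma}\det\beta_2^{-k''_\sigma}$. This is a monomial in the upper left minors of $\beta_1$ and the lower right minors of $\beta_2$. Its exponents are nonnegative by dominance and criticality, so $\mathcal P$ is a polynomial.

We define $f=\otimes_vf_v$ as follows.

- **At $v\notin S\cup\{p,\infty\}$.** The section $f_v$ is spherical, with $f_v(1)=1$.
- **At $S$.** Put $\mathcal U=K_S^\flat K_S\cap U(\mathbb Q_S)$. The section $f_S$ is supported on $\mathsf P\cdot(\mathcal U\times1)$ and equals one on $\mathcal U\times1$. This makes sense because $U\times1$ embeds as an open subset of $\mathsf P\backslash G_4$.
- **At $p$.** The section $f_p$ is supported on $\mathsf P\mathsf w\mathsf P\,\mathbf c$, and
$$f_p(\mathsf w\,\mathsf n(\xi)\,\mathbf c)=\mathcal F\Phi(\xi):=\int\Phi(\beta)\,\mathbf e(\operatorname{tr}\beta\xi)\,d\beta .$$
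- **At $\infty$.** Let $J$ be the flat section of scalar type given at $s=m$ by $J(\mathsf p\,\mathbf c\exp X)=\chi_\infty(\det A_{\mathsf p})$, for $\mathsf p\in\mathsf P(\mathbb C)$ and $X\in\mathfrak p^-$. This is the usual holomorphic section of weight $k$. Put $f_\infty=C\cdot\mathcal PJ$. The nonzero constant $C$ depends only on $(\kappa,\chi_\infty)$ and is fixed in §5.

Up to a scalar, $f_\infty$ is the section used in [EHLS20, EL24].

Let $\eta_{\mathcal K}$ be the quadratic character of $\mathcal K/\mathcal K^+$. Put
$$d^S(s)=\prod_{j=0}^{n-1}L^S\big(2s+n-j,\ \chi_u|_{\mathcal K^+}\eta_{\mathcal K}^j\big),\qquad E(s,g)=d^S(s)\sum_{\gamma\in\mathsf P(\mathbb Q)\backslash G_4(\mathbb Q)}f(\gamma g).$$
On $G_3$, define
$$F_{\chi,x}(s;g_1,g_2)=\Omega_\chi\,\chi(\det g_2)^{-1}E(s,(g_1,g_2)).$$

**Lemma 4.1.1.** *For large $r$, the form $F_{\chi,x}(s)$ has type $(x,r)$ in each variable.*

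*Proof.* Away from $p$ and $\infty$, use $(g,1)(k_1,k_2)=(k_2,k_2)(k_2^{-1}gk_1,1)$ and $\chi_s(k_2,k_2)=\chi(\det k_2)$. The second identity also handles the central factors $\mathbb Z_p^\times$ and $\mathbb C^\times$. The off-diagonal blocks of $N(\mathbb Z_p)\times\bar N(\mathbb Z_p)$ translate $\xi$ by integral matrices, so they fix $f_p$.

It remains to treat $h_1\in B\cap H$ and $h_2\in\bar B\cap H$, either integral at $p$ or complex. We have
$$\mathbf c\,(h_1,h_2)\,\mathbf c^{-1}=\mathrm{diag}(h^+,h^-),\qquad h^+=\mathrm{diag}(h_1^+,h_2^-),\quad h^-=\mathrm{diag}(h_2^+,h_1^-).$$
Put $\beta'=(h^-)^{-1}\beta h^+$. Right translation by $(h_1,h_2)$ replaces $\Phi(\beta)$ by
$$\chi_w(\det h^-)\,\chi_{\bar w}(\det h^+)^{-1}\,\Phi(\beta').$$
It multiplies $J$ by $(\det h^+)^{k'}(\det h^-)^{-k''}$ and replaces $\mathcal P(\beta)$ by $\mathcal P(\beta')$. Its effect on $f_\infty$ is therefore given by the same rule, applied to $\det^k\cdot\mathcal P$ with $\chi_\infty$ in place of $\chi_p$. Now
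$$\beta'^\natural=h_2^{-1}\beta^\natural h_1,\qquad y(\beta')=y(\beta)\Big(\frac{\det h_2^-}{\det h_1^-},\ \frac{\det h_1^+}{\det h_2^+}\Big).$$
So $f_p$ is multiplied by $\chi_p(\det h_2)\psi(h_1)\psi(h_2)^{-1}$, and $f_\infty$ by $\chi_\infty(\det h_2)\kappa(h_1)\kappa(h_2)^{-1}$. Smoothness of $f_p$ supplies the level $r$. ∎

### 4.2. The zeta integral at $p$

**Lemma 4.2.1.** *Let*
$$g=\begin{pmatrix}1&0\\Y&1\end{pmatrix}\begin{pmatrix}A&0\\0&D\end{pmatrix}\begin{pmatrix}1&Z\\0&1\end{pmatrix}\in\mathrm{GL}_n(\mathcal K_w).$$
*Then $(g,1)=\mathsf p\,\mathsf w\,\mathsf n(\xi)\,\mathbf c$, where*
$$\xi=\begin{pmatrix}A^{-1}&Z\\Y&-D\end{pmatrix},\qquad \det A_{\mathsf p}=(-1)^a\det D,\qquad \det D_{\mathsf p}=(-1)^b\det A .$$

*Proof.* For $z\in V_w$ put $z'=z^--(gz)^+$. Then
$$(z,gz)=i^+\big(z^++(gz)^-\big)+i^-z'.$$
Since $(gz)^+=A(z^++Zz^-)$ and $(gz)^-=Y(gz)^++Dz^-$, we have $z^++(gz)^-=-\xi z'$. Hence
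$$\mathbf c\,(g,1)^{-1}\Delta(gz)=\Delta'z'-\Delta\xi z'=\mathsf n(-\xi)\,\mathsf w\,\Delta z'.$$
This gives the decomposition, with $A_{\mathsf p}z'=gz$. The map $z\mapsto z'$ has determinant $(-1)^a\det A$, which gives $\det A_{\mathsf p}$. The value of $\det D_{\mathsf p}$ follows from $\det\mathbf c=1$ and $\det\mathsf w=(-1)^n$. ∎

We recall the functional equation of [GJ72, §3]. Let $\rho$ be a matrix coefficient of the normalized principal series of $\mathrm{GL}_d(\mathcal K_w)$ with characters $\mu_1,\dots,\mu_d$. Let $\Psi$ be locally constant and supported in $\mathrm{GL}_d(\mathcal O_w)$. For $\operatorname{Re}s\gg0$,
$$\int\mathcal F\Psi(\mp g)\,\rho(g)\,|\det g|^{s+d/2}\,d^\times g=\prod_{i=1}^d\gamma(s+\tfrac12,\mu_i,\mathbf e^{\pm1})^{-1}\int\Psi(\beta)\,\rho(\beta^{-1})\,d^\times\beta,\tag{4.3}$$
where $\gamma(s,\mu,\mathbf e)=\varepsilon(s,\mu,\mathbf e)L(1-s,\mu^{-1})/L(s,\mu)$. The formula also applies to a function in a principal series, or to such a function composed with inversion. Indeed, averaging over a small open subgroup turns it into a matrix coefficient and changes neither integral.

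The modified Euler factor is
$$L_p(s,\mathrm{ord},\pi',\chi_u)=\prod_{w}\ \prod_{i\le a}\gamma(s+\tfrac12,\alpha_{w,i}^{-1}\chi_{u,\bar w},\mathbf e^{-1})^{-1}\prod_{i>a}\gamma(s+\tfrac12,\alpha_{w,i}\chi_{u,w},\mathbf e)^{-1}.$$
This is the factor of [EHLS20, §4.3], written with $\gamma$-factors. The characters $\chi_{1,w}$ and $\chi_{2,w}$ there play the roles of our $\chi_{u,\bar w}^{-1}$ and $\chi_{u,w}$. Let $\mathfrak V$ be the volume of $\bar N(\mathbb Z_p)T(\mathbb Z_p)N(\mathbb Z_p)$.

**Theorem 4.2.2.** *Let $\varphi\in\mathcal M_x$ and $\varphi^\flat\in\mathcal M_x^\flat[\lambda]$. For large $r$ and $\operatorname{Re}s\gg0$,*
$$\int_{U(\mathbb Q_p)}f_p(g,1)\,\langle g\varphi_r,\varphi_r^\flat\rangle\,dg=L_p(s,\mathrm{ord},\pi',\chi_u)\,\mathfrak V\,\langle\varphi_r,\varphi_r^\flat\rangle .$$

*Proof.* We treat all $w$ at once and suppress products over $w$. For large $r$, the function $f_p(g,1)$ is left invariant under $N(p^r)$. Averaging over this group and using Lemma 3.1.1(i), we may replace $\langle g\varphi_r,\varphi_r^\flat\rangle$ by $\ell(g\varphi_r)$.

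In the coordinates of Lemma 4.2.1,
$$dg=|\det A|^b|\det D|^{-a}\,d^\times A\,d^\times D\,dY\,dZ,$$
where $dY$ and $dZ$ are self-dual and $d^\times A\,d^\times D$ is a Haar measure. On the support of $f_p(g,1)$, the matrices $A^{-1},D,Y,Z$ are bounded. So the integrals converge absolutely for $\operatorname{Re}s\gg0$.

By Lemma 3.1.1(ii), $\ell(g\varphi_r)$ does not depend on $Y$. Integrating $\mathcal F\Phi(\xi)$ over $Y$ restricts $\Phi$ to $\beta_{12}=0$. There $\Phi$ is the indicator function of integral $\beta_{21}$ times
$$\Phi_0(\beta_1,\beta_2)=\chi_w\big((-1)^a\det\beta_2\big)\,\chi_{\bar w}\big((-1)^b\det\beta_1\big)\,\psi(t(\beta)),$$
which is supported where $\beta^\natural\in\bar N(\mathbb Z_p)T(\mathbb Z_p)N(\mathbb Z_p)$. Thus only integral $Z$ contribute, and these fix $\varphi_r$. By (4.1) and Lemma 4.2.1, the integral equals
$$\iint\mathcal F\Phi_0(A^{-1},-D)\;\rho(A,D)\;|\det A|^{-s-a/2}\,|\det D|^{s+b/2}\,d^\times A\,d^\times D,$$
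where
$$\rho(A,D)=\frac{\chi_{u,w}\big((-1)^a\det D\big)}{\chi_{u,\bar w}\big((-1)^b\det A\big)}\;|\det A|^{b/2}\,|\det D|^{-a/2}\;\ell\big(\mathrm{diag}(A,D)\varphi_r\big).$$

By Lemma 3.1.1(ii), $\rho$ lies in the normalized principal series of $\mathrm{GL}_a\times\mathrm{GL}_b$ with characters $\alpha_i\chi_{u,\bar w}^{-1}$ for $i\le a$ and $\alpha_i\chi_{u,w}$ for $i>a$. Applying (4.3) in the variables $A^{-1}$ and $D$ gives
$$L_p(s,\mathrm{ord},\pi',\chi_u)\iint\Phi_0(\beta_1,\beta_2)\,\rho(\beta_1,\beta_2^{-1})\,d^\times\beta_1\,d^\times\beta_2 .$$
On the support of $\Phi_0$ we have $\ell(\beta^\natural\varphi_r)=\psi(t(\beta))^{-1}\ell(\varphi_r)$. All the characters cancel, so the integrand is the constant $\ell(\varphi_r)=\langle\varphi_r,\varphi_r^\flat\rangle$. The support has volume $\mathfrak V$, by the formula for $dg$. ∎

### 4.3. The global formula

Put
$$[\varphi,\varphi^\flat]_\chi=\Omega_\chi\,\mathfrak V\,\langle\varphi_r,\varphi_r^\flat\rangle,\qquad I_S=\operatorname{vol}(\mathcal U),\qquad I_\infty(s)=\int_{U(\mathbb R)}f_\infty(g,1)\,\omega_\kappa(g)\,dg .$$
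Here $\omega_\kappa$ is the matrix coefficient of the extreme weight vector in the minimal type of the anti-holomorphic discrete series dual to weight $\kappa$, normalized by $\omega_\kappa(1)=1$. Both factors of the integrand are square integrable for $\operatorname{Re}s\ge0$. We write $I_\infty(\chi,\kappa)=I_\infty(m)$.

**Proposition 4.3.1.** *For $\varphi\in\mathcal M_x[\lambda_{\pi'}]$ and $\varphi^\flat\in\mathcal M_x^\flat[\lambda_{\pi'}]$, we have an identity of meromorphic functions*
$$\langle F_{\chi,x}(s),\varphi_r\otimes\varphi_r^\flat\rangle=[\varphi,\varphi^\flat]_\chi\,I_\infty(s)\,I_S\,L_p(s,\mathrm{ord},\pi',\chi_u)\,L^S(s+\tfrac12,\pi',\chi_u).$$

*Proof.* For $\operatorname{Re}s\gg0$, the basic identity of the doubling method [GPSR87] unfolds the left side to
$$\Omega_\chi\,d^S(s)\int_{U(\mathbb A)}f(g,1)\,\langle g\varphi_r,\varphi_r^\flat\rangle\,dg .$$
At an unramified place $v$, integration against $f_v(g,1)$ multiplies $\varphi_r$ by $L_v(s+\frac12,\pi',\chi_u)/d_v(s)$ [GPSR87, Li92]. At $S$ the matrix coefficient is constant on $\mathcal U$, which gives $I_S$. At $\infty$ it factors off $\omega_\kappa$, which gives $I_\infty(s)$. The remaining integral is that of Theorem 4.2.2. ∎

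## 5. The Eisenstein measure

**Proposition 5.1.** *For critical $(\chi,x)$, the series $E(s)$ is regular at $s=m$. The form $F_{\chi,x}=F_{\chi,x}(m)$ is nearly holomorphic, and $\hat F_{\chi,x}$ is cuspidal.*

*Let $(\chi_i,x_i)$ be finitely many critical pairs and let $z_i\in\mathbb C$. If the function $\sum_iz_i\,\tilde\chi_i\otimes x_i$ on $X_p\times T(\mathbb Z_p)$ takes values in $R$, then $\sum_iz_i\hat F_{\chi_i,x_i}$ is integral.*

*Proof.* Let $E^{\mathrm{hol}}(s)$ be the series formed with $J$ in place of $f_\infty$, so that $E(s)=C\cdot\mathcal PE^{\mathrm{hol}}(s)$. Take $g$ with $g_p=\mathbf c$. Because of the support of $f_p$, only the big cell contributes to the series. Hence every Fourier coefficient at $g$ is $d^S(s)$ times a product of local integrals
$$W_{\beta,v}(g)=\int f_v(\mathsf w\,\mathsf n(\xi)\,g_v)\,\mathbf e(-\operatorname{tr}\beta\xi)\,d\xi,$$
with $J$ at infinity. Fourier inversion gives $W_{\beta,p}=\Phi(\beta)$, so only invertible $\beta$ occur. For these $\beta$ we use two results of Shimura.

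- The integral $W_{\beta,\infty}$ is entire in $s$. At $s=m$ it vanishes unless $\beta$ is in the positive cone. In that case its value at $\mathsf n(\xi)\mathbf c$ is a constant times $\prod_\sigma(\det\beta_\sigma)^{k-n}\,\mathbf e(\operatorname{tr}\beta\xi)$. The constant is independent of $\beta$, and it is nonzero since $k\ge n$ [Shi82].
- At an unramified place, in a self-dual basis, $d_v(s)W_{\beta,v}(1)$ is a polynomial in the values of $\chi\|\cdot\|^{s-m}$ at uniformizers of $\mathcal K^+$. Its coefficients are integers independent of $\chi$, and it equals one for almost all $v$ [Shi97, §13].

The integrals at $S$ are also entire, since for invertible $\beta$ they stabilize on a compact set.

A polar part of $E^{\mathrm{hol}}(s)$ at $s=m$ would therefore vanish on $G_4(\mathbb Q)\{g:g_p=\mathbf c\}$. This set is dense by weak approximation, so there is no pole. For the same reason, the shape of $W_{\beta,\infty}$ shows that $E^{\mathrm{hol}}(m)$ is holomorphic. Hence $E(m)$ and $F_{\chi,x}$ are nearly holomorphic.

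Translation by $H_4(\mathbb Z_p)$ keeps $\Phi$ supported on invertible matrices. So $\hat F_{\chi,x}$ is cuspidal by Fact 2.2.1(c).

We turn to integrality. Write $\mathcal U$ as a disjoint union of cosets $\mathcal U_0u$, where the open subgroup $\mathcal U_0$ is so small that $(\mathcal U_0\times1)\mathsf w$ lies in the big cell. This writes $E$ as a finite sum of series of smaller tame level, and we may treat each summand separately. For the summand indexed by $u$, use the cusps $\mathsf mg$ with $g_S=\mathsf w\,(u,1)$.

At these cusps the integrand of $W_{\beta,S}$ has compact support, and it is locally constant uniformly in $\chi$. Thus at $s=m$ the integral is a finite $R$-linear combination of values of $\chi$. Its coefficients, which are prime-to-$p$ volumes times roots of unity, do not depend on $\chi$. By the Iwasawa decomposition and the second result above, the same holds for $d_vW_{\beta,v}$ at the unramified places. So the product over the finite places $v\neq p$ is $\tilde\chi(a_\beta)$, for an element $a_\beta\in R[X_p]$ independent of $(\chi,x)$.

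Choose $C$ to cancel the archimedean constant and the powers of $2\pi i$ in Fact 2.2.1(a). By (4.2), the coefficient of $q^\beta$, for positive $\beta\in\mathfrak X$, is
$$\tilde\chi(a_\beta)\,\Phi(\beta)\,\mathcal P(\beta)\prod_\sigma(\det\beta_\sigma)^{k-n}=\prod_\sigma(\det\beta_\sigma)^{-n}\cdot\tilde\chi\big(a_\beta\,y(\beta)\big)\,x\big(t(\beta)\big).$$
The other coefficients vanish, and the first factor on the right is a unit. By Fact 2.2.1(b), $\sum_iz_i\hat E_i(m)$ is integral.

The hypothesis on the $z_i$ is preserved when they are replaced by $z_i\tilde\chi_i(y)^{-1}$, for any $y\in X_p$. Lemma 2.1.2 then shows that $\sum_iz_i\hat F_{\chi_i,x_i}$ is integral on a dense set of components, hence everywhere. ∎

**Corollary 5.2.** *For $\varphi\in\mathcal M$ and $\varphi^\flat\in\mathcal M^\flat$, there is a measure $\mu(\varphi,\varphi^\flat)\in R[[X_p\times T(\mathbb Z_p)]]$ whose value at each critical pair $(\chi,x)$ is $(\varphi\otimes\varphi^\flat)(\hat F_{\chi,x})$.*

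*Proof.* By Proposition 5.1, these values define a linear functional of norm at most one on the span of the critical characters. The critical characters are stable under twisting by characters of finite order, so their span is dense in the continuous functions. ∎

## 6. Construction of the $p$-adic $L$-function

### 6.1. Specializations and periods

Let $(e_i)$ be a $\Lambda$-basis of $\mathbb T$, and let $(e_i^*)$ be the dual basis, so that $\tau(e_i^*e_j)=\delta_{ij}$. For a classical point $\lambda=\lambda_{\pi'}$ of weight $x$, put
$$\eta_\lambda=\sum_i\lambda(e_i)\,e_i^* .$$
The isomorphism $\mathbb T_x\cong\operatorname{Hom}_R(\mathbb T_x,R)$ given by $\tau$ sends $\eta_\lambda$ to $\lambda$. The $\lambda$-eigenspace of the target is $R\lambda$. Hence $\mathbb T_x[\lambda]=R\eta_\lambda$. By freeness, the map
$$\varphi\mapsto\varphi_\lambda=\eta_\lambda\varphi\tag{6.1}$$
takes a $\mathbb T$-basis of $\mathcal M$ to an $R$-basis of $\mathcal M_x[\lambda]$, and likewise for $\mathcal M^\flat$.

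The $R$-span of such a basis is the module $\hat I_\pi$ of [EHLS20], and (6.1) is its identification with the anti-ordinary lattice of $\pi'$. That identification requires a generator of $\mathbb T_x[\lambda]$, and we have taken the one determined by $\tau$.

Let $Q[\pi',\chi]$ and $Q_{\pi',\chi}$ generate the $R$-modules spanned by the values of $[\,,]_\chi$ on $\mathcal M_x[\lambda]\times\mathcal M_x^\flat[\lambda]$ and on $\mathcal M_x[\lambda]\times\mathcal M_x^\flat$, respectively. Define $c(\pi',\chi)$, $\Omega_{\pi',\chi}$ and $P_{\pi',\chi}$ by
$$Q[\pi',\chi]=c(\pi',\chi)\,Q_{\pi',\chi},\qquad [\varphi_\lambda,\varphi_\lambda^\flat]_\chi=\Omega_{\pi',\chi}(\varphi,\varphi^\flat)\,Q[\pi',\chi],\qquad P_{\pi',\chi}^{-1}=Q_{\pi',\chi}.$$
This notation presupposes nonzero periods, as it does in [EHLS20]. The proof below never divides by them.

These are the quantities of [EHLS20, §§6.7, 9.2]. There the duality pairing is divided by $\operatorname{vol}(I_r)$, so the test vectors are $\operatorname{vol}(I_r)\varphi_r$ and $\operatorname{vol}(\bar I_r)\varphi_r^\flat$. Their inner product is then divided by $\operatorname{vol}(I_r\cap\bar I_r)$. The net factor is
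$$\frac{\operatorname{vol}(I_r)\operatorname{vol}(\bar I_r)}{\operatorname{vol}(I_r\cap\bar I_r)}=\operatorname{vol}(\bar I_rI_r)=\mathfrak V .$$
The factor $\Omega_\chi$ accounts for the integral normalization of the twist of $\varphi_r^\flat$ by $\chi^{-1}\circ\det$.

### 6.2. Statement of the main theorem

**Main Theorem 6.2.1.** *Let $\mathbb T$ be the component of the ordinary Hecke algebra attached to $\pi$, and assume Hypothesis 2.3.1. Let $\varphi$ and $\varphi^\flat$ be members of $\mathbb T$-bases of $\mathcal M$ and $\mathcal M^\flat$. There is a unique element*
$$L(\varphi\otimes\varphi^\flat)\in R[[X_p]]\,\hat\otimes\,\mathbb T$$
*with the following property. Let $\lambda_{\pi'}$ be a classical point whose weight $x=\kappa\psi$ satisfies Hypothesis 2.3.2, and let $(\chi,x)$ be critical. Then the image of $L(\varphi\otimes\varphi^\flat)$ under $\tilde\chi\otimes\lambda_{\pi'}$ is*
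$$c(\pi',\chi)\,\Omega_{\pi',\chi}(\varphi,\varphi^\flat)\,I_\infty(\chi,\kappa)\,I_S\,L_p(m,\mathrm{ord},\pi',\chi_u)\,\frac{L^S(m+\frac12,\pi',\chi_u)}{P_{\pi',\chi}} .$$
*The factor $\Omega_{\pi',\chi}(\varphi,\varphi^\flat)$ lies in $R$ and does not depend on the level $r$. It is a unit for a suitable choice of $\varphi$ and $\varphi^\flat$.*

The product of local factors and $L$-function is understood as the value at $s=m$ of the meromorphic product in Proposition 4.3.1.

*Proof.* *Existence.* Using the structure map $R[[T(\mathbb Z_p)]]\to\mathbb T$, define
$$L(\varphi\otimes\varphi^\flat)=\sum_{i,j}\mu(e_i^*\varphi,\ e_j^*\varphi^\flat)\;e_ie_j .\tag{6.2}$$
Write $\lambda=\lambda_{\pi'}$. By Corollary 5.2 and bilinearity, the image of (6.2) under $\tilde\chi\otimes\lambda$ is
$$\sum_{i,j}\lambda(e_i)\lambda(e_j)\,(e_i^*\varphi\otimes e_j^*\varphi^\flat)(\hat F_{\chi,x})=(\varphi_\lambda\otimes\varphi_\lambda^\flat)(\hat F_{\chi,x}).$$
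Lemma 4.1.1 and Proposition 5.1 show that Proposition 3.2.1 applies to $F_{\chi,x}$. By Proposition 4.3.1, the value is therefore
$$[\varphi_\lambda,\varphi_\lambda^\flat]_\chi\;I_\infty(\chi,\kappa)\,I_S\,L_p(m,\mathrm{ord},\pi',\chi_u)\,L^S(m+\tfrac12,\pi',\chi_u).\tag{6.3}$$
By definition, the first factor equals $c(\pi',\chi)\,\Omega_{\pi',\chi}(\varphi,\varphi^\flat)/P_{\pi',\chi}$.

*The factor $\Omega_{\pi',\chi}$.* Independence of $r$ follows from Lemma 3.1.1(i). By (6.1), as $\varphi$ and $\varphi^\flat$ run through the bases, the numbers $[\varphi_\lambda,\varphi_\lambda^\flat]_\chi$ generate $R\cdot Q[\pi',\chi]$. So every $\Omega_{\pi',\chi}(\varphi,\varphi^\flat)$ is integral. One of them is a unit because $R$ is a valuation ring.

*Uniqueness.* Suppose that $\sum_iL_ie_i$, with $L_i\in R[[X_p]]\hat\otimes\Lambda$, vanishes at all the stated points. Fix $x$ satisfying minimality. The algebra $\mathbb T_x$ acts faithfully on $\mathcal M_x^\flat$, hence on $S_x^\flat$. By Lemma 3.1.2, $\mathbb T_x[1/p]$ is a product of copies of $\mathbb C$ indexed by the classical points of weight $x$.

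Hence $L_i(\tilde\chi,x)=0$ whenever $(\chi,x)$ is critical. Such $\chi$ exist, with $k=n$, and they are stable under twists of finite order. So $L_i(\,\cdot\,,x)=0$. These $x$ are Zariski dense, and therefore $L_i=0$. ∎

### 6.3. Comments on the main theorem

**Remark 6.3.1 (Multiplicity one).** The vectors $\varphi_r$ and $\varphi_r^\flat$ need not be factorizable, and they need not lie in irreducible representations. Every factor in Proposition 4.3.1 other than the pairing is determined by $\lambda$ and $\chi$. This is why neither multiplicity one nor the endoscopic classification is used.

**Remark 6.3.2 (Minimality).** In the proof of (6.3), minimality served only to show that a holomorphic generalized $\lambda$-eigenform is cuspidal. This is automatic when $\mathfrak m$ is non-Eisenstein, as is assumed in [EHLS20, §7.4]. In that case (6.3) holds at every classical point, for every critical $\chi$. Thus either assumption suffices for the interpolation formula.

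**Remark 6.3.3 (The congruence factor).** Since $\eta_\lambda$ generates the annihilator of $\ker\lambda$ in $\mathbb T_x$, the number $\lambda(\eta_\lambda)$ generates the congruence ideal of $\lambda$. It is the value at $\lambda$ of $\sum_ie_ie_i^*\in\mathbb T$. So this element, the classical generator of the different, interpolates the congruence numbers along the family. We do not relate it to an adjoint $L$-function.
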